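\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\operatorname{box}}
\begin{document}
\title{On the boxicity of toroidal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{boxicity} $\bx(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of axis-parallel boxes in $\R^d$. We show that the maximum boxicity of toroidal graphs without noncontractible triangles is exactly~$4$, improving Esperet's upper bound of~$5$. The same holds if noncontractible triangles are allowed but are all homotopic. We also show that the maximum boxicity of $K_4$-free toroidal graphs is exactly~$4$.
\end{abstract}

\section{Introduction}

A \emph{$d$-box representation} of a graph assigns a product of $d$ closed intervals to each vertex, so that two boxes meet if and only if their vertices are adjacent. In 1969 Roberts~\cite{Rob} defined the \emph{boxicity} $\bx(G)$ as the least $d$ for which $G$ has such a representation.

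The largest boxicity in topologically defined classes of graphs has been studied for a long time. It is $2$ for outerplanar graphs, by Scheinerman~\cite{Sch}, and $3$ for planar graphs, by Thomassen~\cite{Tho}. For Euler genus $g$, Scott and Wood~\cite{SW} prove the asymptotically tight bound $O(\sqrt{g\log g})$. The exact value is open already for the torus. Esperet and Joret~\cite{EJ} show that toroidal graphs have boxicity at most $7$, and observe that the toroidal graph $K_{2,2,2,2}$ has boxicity~$4$. Esperet~\cite{Esp} lowers the upper bound to $6$, and to $5$ for toroidal graphs without noncontractible triangles.

We determine the exact value for the latter class. Our main result, Theorem~\ref{thm:main}, gives a $4$-box representation whenever all noncontractible triangles are homotopic, and so in particular when there are none. Theorem~\ref{thm:k4} gives one for every $K_4$-free toroidal graph. In Proposition~\ref{prop:low} we exhibit a triangulation on twelve vertices that has boxicity $4$ and lies in all these classes. We do not settle the case of graphs that contain both a $K_4$ and two non-homotopic noncontractible triangles.

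As in~\cite{EJ,Esp}, we delete vertices that cut the torus open, and represent their adjacencies in two coordinates. The planar remainder needs two more coordinates for a rectangle representation, and normally a further one for its separating triangles. We show that the separating triangles can share the coordinates of the cut. For Theorem~\ref{thm:main} we also need a better cut than a shortest cycle: it may jump across induced $4$-cycles.

\section{Preliminaries}

All graphs are finite and simple. Boxes may be degenerate or unbounded. We write a box in $\R^4$ as $R\times Z$, where $R$ is a rectangle in the $xy$-plane and $Z$ a rectangle in the $zw$-plane. A \emph{direction} is one of $\pm z,\pm w$, and $Z$ has a \emph{$\delta$-side} for each direction $\delta$.

We use standard facts about curves on the torus, see~\cite{MT}. The parity of the number of crossings of two closed curves depends only on their $\mathbb Z_2$-homology classes. The complement of a noncontractible cycle is an annulus. Two non-homotopic noncontractible triangles cross in a common vertex or along a common edge, and the complement of their union is an open disc.

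To \emph{triangulate} an embedded graph we proceed as follows, leaving triangular faces untouched. First add long paths of new vertices until each face is a disc bounded by a cycle. Then insert a cycle $s_1t_1\dots s_\ell t_\ell$ into each face $v_1\dots v_\ell$ with $\ell\ge4$. Join $s_i$ to $v_i$, join $t_i$ to $v_i$ and $v_{i+1}$, and join the whole new cycle to a central vertex. The given graph is an induced subgraph of the result. Every new triangle is a face and no new vertex has degree three, so we create neither a noncontractible triangle nor a $K_4$.

A triangle of a plane graph is \emph{filled} if some vertex lies inside it. Here and below, \emph{inside} means strictly inside. A \emph{framed graph} is a plane graph whose outer face is bounded by an induced $4$-cycle, its \emph{frame}. All other vertices are \emph{inner}. With the frame vertices we associate, in cyclic order, the half-planes $x\le0$, $y\le0$, $x\ge1$ and $y\ge1$. We need the existence of rectangular duals.

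\begin{lemma}[\cite{KK,Ung}]\label{lem:dual}
Let $H$ be a framed graph without filled triangles whose inner faces are triangles. Then $[0,1]^2$ has a tiling by rectangles, one for each inner vertex and no four with a common point, such that $H$ is the intersection graph of the tiles and the four half-planes. The three sets of each inner face have a common point and cover a neighborhood of it.
\end{lemma}

\section{Box representations of plane graphs with two prescribed coordinates}

Let $H$ be a plane graph in which each vertex $v$ has a rectangle $Z(v)$ that contains the origin of the $zw$-plane. We say that $v$ \emph{uses} the direction $\delta$ if $Z(v)$ extends beyond the origin in that direction. Frame vertices always have $Z(v)=\R^2$. We call $Z$ \emph{admissible} if each filled triangle $T$ can be given a direction $\delta_T$ such that
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
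\item some vertex of $T$ does not use $\delta_T$,
\item no vertex inside $T$ uses $-\delta_T$, and
\item $\delta_S\ne-\delta_T$ whenever $S$ encloses $T$.
\end{enumerate}

The next lemma refines Thomassen's construction~\cite{Tho}. As in Heldt, Knauer and Ueckerdt~\cite{HKU}, we insert rectangular duals into triangles one at a time, and keep a private region for each triangle that is still to be filled.

\begin{lemma}\label{lem:plane}
Let $H$ be a framed graph, let $Z$ be admissible, and let $\varepsilon>0$. Then $H$ has a representation by boxes $R(v)\times Z'(v)$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item For a frame vertex, $R(v)$ is its half-plane and $Z'(v)=\R^2$.
\item For an inner vertex, $R(v)\subseteq[0,1]^2$ has nonempty interior, and $Z'(v)$ arises from $Z(v)$ by moving the sides of the unused directions by less than $\varepsilon$.
\end{enumerate}
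\end{lemma}
\begin{proof}
To \emph{lay out} a framed graph, delete everything inside its filled triangles, triangulate the inner faces, apply Lemma~\ref{lem:dual}, and discard the auxiliary tiles. Then enlarge each tile $v$ on all sides by a margin $\eta_v>0$. The margins are distinct and so small that no new intersection arises.

Let $T$ be a triangular face of the graph that remains after the deletion, and let $v\in T$. We claim that close to the common point of the three sets of $T$ there is a point $\pi(T,v)$ with this property:
\begin{quote}
$(\ast)$ A neighborhood of $\pi(T,v)$ lies in $R(v)$. In this neighborhood the other two rectangles of $T$ coincide with two half-planes whose boundaries cross at $\pi(T,v)$.
\end{quote}
Up to symmetry there are two local pictures before the enlargement. In the first, $t$ occupies $y\ge0$, while $l$ and $r$ occupy the lower left and lower right quadrants, and $\eta_l>\eta_r$. The points for $t,l,r$ are $(\eta_l,\eta_r)$, $(-\eta_r,-\eta_t)$ and $(\eta_l,-\eta_t)$. In the second, a tile $t$ occupies the corner between the half-planes $x\le0$ and $y\le0$. The points are $(0,0)$, $(-\eta_t,0)$ and $(0,-\eta_t)$.

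We begin by laying out $H$. For each inner vertex placed in this way, we move the unused sides of $Z(v)$ slightly outwards to obtain $Z'(v)$. Throughout the proof, slight moves are by distinct generic amounts. Their sum is smaller than $\varepsilon$ and smaller than the distance of any used side from the origin.

A filled triangle is \emph{pending} if its vertices are placed but the vertices inside it are not. Processing a triangle $S$ will single out one of its vertices, denoted $v_S$.

\smallskip\noindent\textbf{Invariant.}
Each pending triangle $T$ has a point $o_T$ that is interior to $Z'(v)$ for all $v\in T$, and three points $\pi(T,v)$ satisfying $(\ast)$. The points $\pi$ of different pending triangles are different. If $u\notin T$ is placed and $R(u)$ contains some $\pi(T,v)$, then $u=v_S$ for a processed triangle $S$ enclosing $T$, and $o_T$ lies strictly beyond the $\delta_S$-side of $Z'(u)$.
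\smallskip

Initially the invariant holds with $o_T=0$. To process a pending triangle $T$, put $\delta=\delta_T$ and let $v=v_T$ be the vertex of $T$ whose rectangle $Z'$ ends first in direction $\delta$. By (A1), $v$ does not use $\delta$. It is unique: the only ties among unused sides that we create below are in the directions $-\delta_S$ of enclosing triangles, and (A3) applies. Let $a,b$ be the other vertices of $T$. Move $o_T$ in direction $\delta$ to a point $o$ slightly beyond $Z'(v)$. Then $o$ is still interior to $Z'(a)$ and $Z'(b)$. By (A3) it is still beyond the sides named in the invariant.

Take the subgraph induced by $a$, $b$ and the vertices inside $T$. Complete $ab$ to a frame with two auxiliary vertices, and lay this graph out. Scale the result into a tiny square at $\pi(T,v)$, in the quadrant left free by $R(a)$ and $R(b)$, so that these two rectangles act as the half-planes of $a$ and $b$. For a newly placed vertex $p$ define $Z'(p)$ as follows. In each used direction keep the side of $Z(p)$. If $p$ is adjacent to $v$, put its $(-\delta)$-side at the level of the $\delta$-side of $Z'(v)$; this is possible by (A2). Put all remaining sides slightly beyond $o$.

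The new rectangles $Z'(p)$, as well as $Z'(a)$ and $Z'(b)$, contain $o$. So the adjacencies among these vertices are represented correctly. Since $R(p)\subseteq R(v)$, the boxes of $p$ and $v$ meet exactly if $p$ and $v$ are adjacent. No other placed vertex is adjacent to $p$. The only other placed rectangles that $R(p)$ meets belong to vertices $v_S$ as in the invariant. As $p$ does not use $-\delta_S$, the rectangle $Z'(p)$ lies beyond $Z'(v_S)$.

The triangles that become pending are faces of the new layout. They satisfy the invariant with the point $o$. The other pending triangles are unaffected because the square is tiny. Hence we can continue until all vertices are placed.

No $v_T$ is a frame vertex of $H$, so all tiles lie in $[0,1]^2$. Finally we intersect the rectangle of each inner vertex with $[0,1]^2$. No intersection is lost, because pairwise intersecting rectangles have a common point.
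\end{proof}

\begin{remark}\label{rem:three}
Let $Z(v)=\{0\}$ for all inner vertices and $\delta_T=+z$ for all $T$. Then all boxes meet the hyperplane $w=0$, so the coordinate $w$ can be dropped. We recover Thomassen's $3$-box representation, with the frame represented by four half-spaces.
\end{remark}

\begin{corollary}\label{cor:cut}
Let $K\subseteq V(G)$. Let $G[K]$ be represented by rectangles $Y(c)$ in the $zw$-plane, none with a side on a coordinate axis. For $v\notin K$ let $Z(v)$ be a rectangle that contains the origin and meets $Y(c)$ exactly if $vc\in E(G)$. If $Z$ is admissible for a plane embedding of $G-K$, then $\bx(G)\le4$.
\end{corollary}
\begin{proof}
Surround $G-K$ by an auxiliary frame and apply Lemma~\ref{lem:plane} with small $\varepsilon$. Represent $c\in K$ by $\R^2\times Y(c)$.
\end{proof}

In the simplest application we \emph{assign directions} to $K$. This means that the vertices of $K$ get distinct directions, with opposite directions only for non-adjacent vertices. Then $Y(c)$ is the half-plane at distance $1$ from the origin in the direction of $c$. For each non-neighbor $c'\in K$ with a perpendicular direction, we cut $Y(c)$ off at distance $\frac12$ in the direction of $c'$. We let $Z(v)$ be the bounding box of the origin and the unit vectors of the neighbors of $v$ in $K$. Thus $v$ uses the direction of $c$ exactly if it is adjacent to $c$, and only admissibility has to be checked.

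\section{Box representations of $K_4$-free toroidal graphs}

\begin{theorem}\label{thm:k4}
Every $K_4$-free toroidal graph $G$ satisfies $\bx(G)\le4$.
\end{theorem}
\begin{proof}
Fix an embedding. By Theorem~\ref{thm:main}, whose proof does not depend on this section, we may assume that $G$ has two non-homotopic noncontractible triangles.

\smallskip\noindent\textbf{Case 1: two such triangles share an edge.}
Call them $pqr$ and $pqs$, and let $K=\{q,r,s\}$. All other vertices lie in the complementary disc, so $G-K$ is planar. Since $G$ is $K_4$-free, $r$ and $s$ are non-adjacent, and every triangle of $G-K$ contains a non-neighbor of $q$. Assign $+z$ to $q$ and $\pm w$ to $r,s$. Then $\delta_T=+z$ works for all $T$.

\smallskip
From now on, noncontractible triangles with a common edge are homotopic. Let $a$ be a vertex on two non-homotopic noncontractible triangles.

\smallskip\noindent\textbf{Case 2: the noncontractible triangles through $a$ form exactly two homotopy classes.}
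Among the edges at $a$ that lie in noncontractible triangles, choose two that are consecutive in the cyclic order and belong to different classes. Let $abc$ and $ade$ be corresponding triangles, and let $K=\{b,c,d,e\}$. The edges between $\{b,c\}$ and $\{d,e\}$ form a matching. After renaming, $bd$ and $ce$ are non-edges. Assign $+z,-z,+w,-w$ to $b,d,c,e$, respectively.

The complementary disc has four corners at $a$ and four sides, which alternately carry $bc$ and $de$. Consider a triangle of $G-K$. If it does not join two different corners, it bounds a disc with no neighbor of $K$ inside. Otherwise it is noncontractible. It cannot join opposite corners, since it would then cross both $abc$ and $ade$ and lie in a third class. So it cuts off one side.

By our choice, some corner contains no edge of a noncontractible triangle, and a side next to that corner is never cut off. Embed $G-K$ in the plane by identifying the corners outside the disc, with this side in the outer face. Put $\delta_T=-z$ if $T$ cuts off a side carrying $de$, or is enclosed by a triangle that does. Otherwise put $\delta_T=+z$. Conditions (A2) and (A3) hold by construction, and (A1) holds because $G$ is $K_4$-free.

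\smallskip
It remains to treat three pairwise non-homotopic noncontractible triangles through $a$. They pairwise cross at $a$. So we can write them as $t_i=an_in_{i+3}$, where $n_0,\dots,n_5$ appear in this order around $a$ and indices are taken modulo~$6$. Their union has two faces, both discs, with boundary walks
\[
F_1:\ a\,n_1\,n_4\,a\,n_5\,n_2\,a\,n_3\,n_0,\qquad\quad
F_2:\ a\,n_2\,n_5\,a\,n_0\,n_3\,a\,n_4\,n_1 .
\]
There is no edge $n_in_{i+2}$. Indeed, the triangle $an_in_{i+2}$ would cross $t_{i+1}$, so it would be noncontractible and hence homotopic to both $t_i$ and $t_{i+2}$.

Moreover, no vertex $p$ inside $F_1$ is adjacent to all of $a,n_3,n_4$. If the edge $ap$ lies between $an_0$ and $an_1$, then $apn_3$ and $apn_4$ both cross $t_2$. They are then homotopic to $t_0$ and $t_1$, respectively, although they share an edge. If $ap$ lies between $an_4$ and $an_5$, then $apn_3$ crosses $t_1$ and so is homotopic to $t_0$. But unlike $t_0$ it does not cross $t_2$. If $ap$ lies between $an_2$ and $an_3$, the same argument applies to $apn_4$.

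\smallskip\noindent\textbf{Case 3: some $n_in_{i+1}$ is not an edge.}
We may assume $i=0$. Use the first three coordinates for the non-adjacent pairs $\{n_0,n_1\}$, $\{n_2,n_4\}$ and $\{n_3,n_5\}$. In its coordinate, each pair is represented by the half-spaces ``$\le0$'' and ``$\ge1$''. Represent $a$ by the slab in which the fourth coordinate lies in $[-1,1]$.

Let $H_j$ consist of the vertices inside $F_j$, the edges among them, and their edges to a frame. The frame is $n_4n_5n_2n_3$ for $j=1$ and $n_5n_0n_3n_1$ for $j=2$. We draw its four edges along the outside of the disc $F_j$, whether or not they belong to $G$. Assign $+z$ to $a$ and $\pm w$ to the pair that is not on the frame, and define $Z$ accordingly.

We check that $Z$ is admissible. If a filled triangle has an inner vertex that is not adjacent to $a$, give it the direction $+z$. As $G$ is $K_4$-free, any other filled triangle consists of a neighbor $p$ of $a$ and a frame edge that is not in $G$. We have seen that this edge is not $n_3n_4$. In the other cases we use the following table.
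\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|cc|ccc}
 & \multicolumn{2}{c|}{$H_1$} & \multicolumn{3}{c}{$H_2$}\\
frame edge & $n_4n_5$ & $n_2n_3$ & $n_5n_0$ & $n_3n_1$ & $n_1n_5$\\ \hline
boundary vertices it bypasses & $a$ & $a$ & $a$ & $a,n_4$ & $a,n_2$\\
$\delta_T$ is the direction of & $n_1$ & $n_0$ & $n_2$ & $n_4$ & $n_2$
\end{tabular}
\end{center}
The vertex in the last row forms a triangle with $a$ and an end of the frame edge. Hence it is not adjacent to $p$, which gives (A1). Its partner is not bypassed, which gives (A2). Triangles on different frame edges do not enclose each other, which gives (A3).

Apply Lemma~\ref{lem:plane} to $H_1$ and $H_2$. Map $x$, $y$ and $w$ affinely to the coordinates of the corresponding pairs. Let the fourth coordinate be $z-2$ for $H_1$ and $2-z$ for $H_2$. The inner boxes of the two graphs are then disjoint from each other, and meet the slab and the half-spaces correctly. Only the remaining non-edges among the $n_i$ are wrong. For each of them, cut one of the two half-spaces off just before it reaches the other. Nothing else changes, as all other boxes meet $(0,1)^3\times\R$.

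\smallskip\noindent\textbf{Case 4: all $n_in_{i+1}$ are edges.}
The triangle $an_in_{i+1}$ is contractible, since it cannot be homotopic to both $t_i$ and $t_{i+1}$. Thus the $n_i$ induce a $K_{3,3}$ with three hexagonal faces. Each of its edges lies on two faces, and its ends are opposite on the third. Its $4$-cycles are noncontractible, as they are not sums of face boundaries.

Suppose that the ends of some edge have no common neighbor inside the third face. Let $K$ be the $4$-cycle induced by the other four vertices, and assign the four directions to it. The graph $G-K$ lies in an annulus. Each of its triangles lies in one closed hexagon and is contractible, so it has no neighbor of $K$ inside. Hence $\delta_T=+z$ works for all $T$.

Otherwise, in each hexagon all three opposite pairs have common neighbors, and these coincide by planarity. We obtain an induced $K_{3,3,3}$ that triangulates the torus. Represent its $j$th color class by three disjoint slabs perpendicular to the $j$th axis. The three slabs of a face $ff'g$ form a corner that is free of other boxes, and different faces get different corners. Apply Lemma~\ref{lem:plane} to the graph induced by $f$, $f'$ and the vertices inside the face. Here $ff'$ is completed to a frame, $g$ is assigned $+z$, and $\delta_T=+z$ for all $T$. Scaling each of these representations into its corner completes the proof.
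\end{proof}

Four dimensions are necessary, even without noncontractible triangles.

\begin{proposition}\label{prop:low}
Some $3$-colorable triangulation of the torus without noncontractible triangles has boxicity at least $4$.
\end{proposition}

The graph is $G=K_3\times K_4$. Its vertices are the cells of a $3\times4$ board, and two cells are adjacent if they share neither a row nor a column. To embed it, map $\mathbb Z^2$ onto $\mathbb Z_3\times\mathbb Z_2^2$ by sending the unit vectors to $(1,(1,0))$ and $(1,(0,1))$. The triangular lattice with steps $\pm(1,0),\pm(0,1),\pm(1,1)$ projects onto $G$, so $G$ triangulates the torus. The ends of an edge have just two common neighbors, and so every triangle is a face. The rows form a $3$-coloring.

\begin{proof}
The complement $\overline G$ is $5$-regular and has $30$ edges. Any two of its vertices have at most two common neighbors, and hence any three have at most one. Suppose that $G$ has a $3$-box representation. We bound the number of pairs separated in one coordinate by means of common non-neighbors, as in~\cite{ACS}.

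Order the intervals $v_1,v_2,\dots$ by their right ends, and let $U_i$ be the set of intervals that lie strictly to the right of $v_i$. The members of $U_i$ are common neighbors of $v_1,\dots,v_i$ in $\overline G$. So the coordinate separates
\[
\textstyle\sum_i|U_i|\le5+2+1+1+1=10
\]
pairs. Consequently equality holds in all three coordinates, and each edge of $\overline G$ is separated exactly once.

Let $U_5=\{u\}$. Then $v_1u$ is an edge of $\overline G$, and the coordinate separates all edges of $\overline G$ at $v_1$ and at $u$. The three coordinates give three such pairs of cells, and no row or column meets two of these pairs. Each pair meets three of the seven rows and columns, a contradiction.
\end{proof}

\section{$4$-box representations when all noncontractible triangles are homotopic}

Let $G$ be embedded in the torus so that all its noncontractible triangles are homotopic. We may assume that $G$ is a triangulation. The construction has four steps.
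\begin{enumerate}[label=\arabic*.)]
\item Choose a noncontractible ring of vertices, which may jump across induced $4$-cycles.
\item Show that deleting the ring, the insides of some of these $4$-cycles and at most one more vertex leaves a planar graph.
\item Represent the ring in the $zw$-plane and apply Corollary~\ref{cor:cut}.
\item Insert the insides of the $4$-cycles into the gaps of the ring.
\end{enumerate}

\subsubsection{Step 1.}
Fix a noncontractible simple closed curve $\gamma$ homotopic to the noncontractible triangles, if there are any. A closed walk is \emph{odd} or \emph{even} according to the parity of its number of crossings with $\gamma$. Odd cycles exist, all triangles are even, and every odd cycle meets every noncontractible triangle. A connected nonplanar subgraph has only disc faces, so it contains an odd cycle. Since the cycles of $K_5$ are sums of triangles, $G$ contains no $K_5$.

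A \emph{jump} is a pair of opposite vertices of an induced $4$-cycle. A \emph{ring} is a cyclic sequence $c_1,\dots,c_k$ in which each consecutive pair, called a \emph{link}, is an edge or a jump.

If $G$ has an odd closed walk of length four, then it is an induced cycle, and we take it as our ring. We call this the \emph{short case}. Otherwise, we expand a ring to a closed walk by inserting a common neighbor into each jump. The parity of the walk does not depend on the choices, and we call it the parity of the ring. We choose an odd ring with $k$ minimum and, subject to this, with the fewest jumps. Its walk has length at least five, so $k\ge3$.

\begin{lemma}\label{lem:ring}
Unless we are in the short case, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=3em]
\item The $c_i$ are distinct, and non-consecutive ones are non-adjacent.
\item If a vertex outside the ring has at least two neighbors on it, then these are the two ends of a link, or three consecutive vertices joined by two edges.
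\end{enumerate}
\end{lemma}
\begin{proof}
A repeated vertex or a chord splits the ring into two shorter rings, one of which is odd. This proves (a).

The neighbors of an outside vertex $v$ divide the ring into arcs. Closing each arc through $v$ gives rings, and one of them is odd. By minimality its arc has at least $k-2$ links. The complementary arc thus has one or two links. It contains all neighbors of $v$, and its ends are such neighbors. With one link we are done, so suppose it is $c,c',c''$.

Then $k\ge4$, since otherwise the odd ring through $v$ would give an odd walk of length at most four. So $c$ and $c''$ are non-adjacent. The odd ring through $v$ has $k$ vertices, and hence $cc'$ and $c'c''$ are edges by the minimality of the number of jumps. If $v$ were not adjacent to $c'$, then $c,c''$ would be a jump and $c'$ could be omitted.
\end{proof}

For each jump $c,c'$ of the ring fix an induced $4$-cycle $c\,m\,c'm'$. We call it the \emph{quadrangle} of the jump, with \emph{middle vertices} $m,m'$. A middle vertex is not on the ring, since by (a) the ring would then expand to a walk of length four. By (b), its only neighbors on the ring are $c$ and $c'$. In particular, all middle vertices are distinct. Choosing one middle vertex for each jump gives an odd cycle, which we call an \emph{expansion}.

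Consider a contractible quadrangle $c\,m\,c'm'$. The rest of an expansion is a path from $c'$ to $c$ that is internally disjoint from the quadrangle. As the expansion is noncontractible, this path runs outside the disc of the quadrangle. So no ring vertex and no middle vertex lies inside the disc, and the open discs of different contractible quadrangles are disjoint.

We now rename the ring. If it has no jump, put $n=k-1$ and $u=c_k$. Otherwise choose a \emph{special} quadrangle, noncontractible if possible. Assume that it belongs to the link $c_k,c_1$, put $n=k$, and let $u$ be one of its middle vertices. In both cases $n\ge3$. Let $K=\{c_1,\dots,c_n,u\}$. The neighbors of $u$ in $K$ are $c_1$ and $c_n$.

The contractible quadrangles other than the special one are called \emph{holes}. Let $G'$ arise from $G$ by deleting all vertices inside holes, and let $H=G'-K$.

\subsubsection{Step 2.}
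The remaining graph is planar even if some quadrangles are noncontractible.

\begin{lemma}\label{lem:planar}
The graph $H$ has a plane embedding in which no vertex inside a triangle has a neighbor in $K$.
\end{lemma}
\begin{proof}
A triangle of $H$ contains at most one middle vertex of each quadrangle, so it is disjoint from some expansion. Hence it is contractible. Its disc on the torus avoids this expansion, and so contains no vertex of $K$. In particular, no vertex inside the disc has a neighbor in $K$. It suffices to find a plane embedding of $H$ that preserves these discs.

Take an expansion through $u$, and at each hole reroute it through the open disc of the hole. This gives an odd simple closed curve $\Gamma$. If all quadrangles are contractible, then $\Gamma$ is disjoint from $H$. In that case $H$ lies in an annulus and we are done.

Otherwise let $D_1,\dots,D_t$ be the noncontractible quadrangles in their order along the ring, where $D_1$ is special. Each $D_j$ is even and noncontractible, so it is $\mathbb Z_2$-homologous to $\gamma$. Since $\Gamma$ is odd and meets $D_j$ in a single path, it crosses $D_j$ there. Two of the $D_j$ share at most one vertex, which lies in $K$, and by parity they do not cross at it. We make them disjoint by splitting each such vertex along a short piece of $\Gamma$. This does not affect $H$.

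The $D_j$ cut the torus into $t$ annuli. The curve $\Gamma$ traverses each annulus in one arc that is disjoint from $H$. Cutting along these arcs gives discs $A_1,\dots,A_t$. On the boundary of $A_j$ we see first the two middle vertices of $D_j$ and then the two middle vertices of $D_{j+1}$, where $D_{t+1}=D_1$. No other part of $H$ lies on this boundary.

Place $A_1,\dots,A_t$ in a row in the plane, reflecting them where necessary, so that the two vertices shared by consecutive discs can be identified. One middle vertex of $D_1$ is $u\notin V(H)$. Thus only one vertex has to be identified at the two ends of the row, and this can be done in the plane. The open disc of a triangle of $H$ meets neither $\Gamma$ nor any $D_j$. So it lies in a single $A_j$ and is preserved.
\end{proof}

\subsubsection{Step 3.}
We arrange $K$ around the origin of the $zw$-plane, with a staircase in the positive quadrant:
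\begin{align*}
Y(c_1)&=[-1,1]\times[n-2,n], & Y(c_n)&=[-1,n]\times[-2,-1],\\
Y(c_{n-1})&=[n-2,n-1]\times[-1,n], & Y(u)&=[-2,-1]\times[-1,n],\\
Y(c_i)&=[i-1,i]\times[n-1-i,n] &&\text{for }2\le i\le n-2.
\end{align*}
These rectangles represent the cycle $c_1\dots c_nu$. If $c_i,c_{i+1}$ is a jump and $i\le n-2$, we move the right side of $Y(c_i)$ to $z=i-\frac12$. If $c_{n-1},c_n$ is a jump, we move the lower side of $Y(c_{n-1})$ to $w=-\frac12$. Now the rectangles represent $G[K]$.

Each rectangle contains an \emph{anchor}. The anchor of $c_i$ is $(i-1,n-1-i)$ for $i\le n-1$, that of $c_n$ is $(0,-1)$, and that of $u$ is $(-1,0)$. For $v\in V(H)$ let $Z(v)$ be the bounding box of the origin and the anchors of the neighbors of $v$ in $K$.

Then $Z(v)$ meets $Y(c)$ exactly if $v$ is adjacent to $c$. For $c\in\{c_1,c_{n-1},c_n,u\}$ this holds because the anchor of $c$ is the unique extreme anchor in one direction. In the short case $n=3$, and there is nothing more to check. For $2\le i\le n-2$, the rectangle $Z(v)$ meets $Y(c_i)$ exactly if $v$ has neighbors $c_j$ and $c_l$ with $j\le i\le l\le n-1$. By Lemma~\ref{lem:ring}(b), this happens exactly if $v$ is adjacent to $c_i$.

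For a hole on the link $c_i,c_{i+1}$ we reserve the rectangle
\[
S_i=\begin{cases}
[i-\tfrac12,\,i]\times[n-i-\tfrac34,\,n-i-\tfrac12] & \text{if } i\le n-2,\\[2pt]
[n-\tfrac74,\,n-\tfrac32]\times[-1,\,-\tfrac12] & \text{if } i=n-1.
\end{cases}
\]
The $S_i$ are pairwise disjoint. Two opposite sides of $S_i$ lie in $Y(c_i)$ and $Y(c_{i+1})$, and $S_i$ meets no other $Y(c)$. For both middle vertices $m$ of the hole we move one side of $Z(m)$ outwards by $\frac12$, so that $S_i\subseteq Z(m)$. This creates no new intersection with any $Y(c)$, and no new direction is used.

No other $Z(v)$ meets $S_i$. For $i=n-1$, no other $Z(v)$ extends beyond $z=n-2$. For $i\le n-2$, such a vertex $v$ would have neighbors $c_j$ and $c_l$ with $j\le i<l\le n-1$. By Lemma~\ref{lem:ring}(b), its neighbors on the ring would be exactly $c_i$ and $c_{i+1}$. But then $Z(v)$ ends at $w=n-1-i$, below $S_i$.

We check that $Z$ is admissible for the embedding of Lemma~\ref{lem:planar}. Vertices inside triangles use no direction, so (A2) always holds. Let $T$ be a filled triangle that is not enclosed by another triangle. As $G$ contains no $K_5$, some $v\in T$ is not adjacent to both $c_{n-1}$ and $c_n$. If $v$ is not adjacent to $c_n$, it does not use $-w$. Otherwise it has no neighbor among $c_2,\dots,c_{n-1}$, and it does not use $+z$. Give this unused direction to $T$ and to all triangles that $T$ encloses. Each of the latter has a vertex inside $T$, so (A1) and (A3) hold.

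Corollary~\ref{cor:cut} yields a $4$-box representation of $G'$. With $\varepsilon<\frac14$, each $S_i$ is contained in the rectangles $Z'$ of its two middle vertices and is disjoint from all other rectangles $Z'$.

\subsubsection{Step 4.}
Consider a hole $c_i\,m\,c_{i+1}m'$. The boxes of $m$ and $m'$ are disjoint, while $Z'(m)$ and $Z'(m')$ both contain $S_i$. So $R(m)$ and $R(m')$ are separated in $x$ or in $y$, say by an interval $J$ of the $x$-axis. The box $J\times\R\times S_i$ meets only the boxes of the four vertices of the hole.

The closed disc of the hole is a framed graph. We map its representation from Remark~\ref{rem:three} affinely into $J\times S_i$. The coordinate that separates $m$ from $m'$ goes onto $J$. The coordinate that separates $c_i$ from $c_{i+1}$ goes onto the gap between $Y(c_i)$ and $Y(c_{i+1})$. The third coordinate goes into the remaining interval of $S_i$. Each new box gets the whole $y$-axis as its last factor. It then meets the box of a vertex of the hole exactly if it met the corresponding half-space. Boxes in different holes are disjoint, because the $S_i$ are.

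All of $G$ is now represented, which proves the main result.

\begin{theorem}\label{thm:main}
If $G$ is embedded in the torus and all its noncontractible triangles are homotopic, then $\bx(G)\le4$.
\end{theorem}

Proposition~\ref{prop:low} matches the upper bounds of Theorems~\ref{thm:k4} and~\ref{thm:main}.

\begin{theorem}
The maximum boxicity is exactly $4$ in each of the following classes: toroidal graphs without noncontractible triangles, toroidal graphs whose noncontractible triangles are all homotopic, $K_4$-free toroidal graphs, and $3$-colorable toroidal graphs.
\end{theorem}

\section{Conclusions}

The maximum boxicity of all toroidal graphs is not determined here. By our results, a toroidal graph of boxicity greater than $4$ must contain a $K_4$, and each of its embeddings must have two non-homotopic noncontractible triangles. The obstacle for our method is a noncontractible triangle in the neighborhood of a deleted vertex, for which (A1) and (A2) may be incompatible. We expect that the lower bound of Esperet and Joret is the true value.

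\begin{conjecture}
Every toroidal graph has boxicity at most $4$.
\end{conjecture}

The graph of Proposition~\ref{prop:low} has many triangles. Do three dimensions suffice for triangle-free toroidal graphs?

\end{document}
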